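\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Exact breathing exponent of the quantum soliton in Lee-Huang-Yang spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the breathing frequency of a one-dimensional quantum soliton, bound only by the Lee-Huang-Yang term, grows with the Rabi coupling $\Omega$ in a spin-orbit (SO) coupled binary condensate. Simulations have found that this frequency peaks near the critical SO coupling $k_L^2=\Omega$, with a height fitted by $\Omega^{0.16}$. Working with the full two-component equations, we prove that the large-$\Omega$ exponent of the small-amplitude frequency is exactly $1/7$. At the critical coupling and for large $\Omega/g^2$, where $g$ is the interaction strength, the soliton has a breathing mode strictly below the particle emission threshold. Its frequency is asymptotic to $Cg^{12/7}\Omega^{1/7}$. The constant is fixed by a parameter-free fourth-order equation and satisfies $0.042<C<0.15$. The maximum over all SO couplings has the same two exponents, and it is confined to a window $|k_L^2-\Omega|=O(g^{6/7}\Omega^{4/7})$. For every $\Omega\ge g^2$ we also show that the emission threshold is less than $g^{12/7}\Omega^{1/7}/3$ in both the bright and the stripe regime, and that at the critical coupling it lies between $0.12$ and $0.17$ times $g^{12/7}\Omega^{1/7}$.
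\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can bind a Bose mixture without any trap~\cite{Petrov2015}. In one dimension their leading contribution, the Lee-Huang-Yang (LHY) term, is attractive~\cite{Petrov2016}, so a self-bound state survives even when the mean-field interactions cancel. The basic internal motion of such a state is its breathing. Without spin-orbit (SO) coupling, the breathing mode and its position relative to the particle emission threshold were computed by Tylutki \textit{et al.}~\cite{Tylutki2020}.

SO and Rabi couplings change this mode considerably. Tononi \textit{et al.}~\cite{Tononi2019} found bright and stripe quantum solitons in SO coupled Bose-Einstein condensates (BECs), and saw the breathing frequency rise at the transition between them. Gangwar \textit{et al.}~\cite{Gangwar2022} located the maximum at $k_L^2\simeq\Omega$, where $k_L$ and $\Omega$ are the SO and Rabi couplings. They fitted its height by $\omega^c_{bf}\sim\Omega^{0.16}$. Later studies added a residual mean-field interaction and computed the Bogoliubov spectra of the resulting droplets~\cite{Gangwar2023,Kaur2026}. These results on the coupling dependence are numerical. To our knowledge, the exponent has not been derived.

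The usual effective-mass description of SO coupled solitons~\cite{Achilleos2013} cannot supply it, because at $k_L^2=\Omega$ the effective mass diverges and the dispersion becomes quartic~\cite{Zheng2013}. Solitons with quartic dispersion are known in optics. For the Kerr nonlinearity they are nearly Gaussian~\cite{Blanco2016}, and an internal mode has been found numerically~\cite{Tam2019}. Their tails change sign, which places them outside the uniqueness theory for positive solutions of fourth-order equations~\cite{Amick1992}. Dimensional analysis of a quartic equation suggests the exponent $1/7$. However, it does not show that the mode is bound, that its scaled frequency stays away from zero, or that no other SO coupling gives faster growth.

In this paper we settle these three points for the model of Ref.~\cite{Gangwar2022} and prove
\begin{equation}\label{eq:main}
\omega^c_{bf}=\bigl[C+o(1)\bigr]\,g^{12/7}\Omega^{1/7}\qquad(\Omega/g^2\to\infty),\qquad 0.042<C<0.15 .
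\end{equation}
No numerical solution is used. Trial functions enter only through inequalities.

Section~\ref{sec:2} introduces the model, defines the breathing frequency and states the results. In Sec.~\ref{sec:3} we analyze the soliton of the limiting quartic equation. In Sec.~\ref{sec:4} we return to the two-component system and treat the emission threshold, the ground state and the breathing mode in turn. Section~\ref{sec:5} contains the conclusions. The variational facts quoted in Sec.~\ref{sec:2} are proved in Appendix~\ref{app}.

\section{Beyond mean-field model and breathing frequency}\label{sec:2}

We use the dimensionless equations of Refs.~\cite{Tononi2019,Gangwar2022} for $\psi=(\psi_\uparrow,\psi_\downarrow)^T$, with $g_{\uparrow\downarrow}=-g$ and $g_{\rm LHY}=g>0$:
\begin{equation}\label{eq:gp}
\mathrm i\partial_t\psi=\Bigl[-\tfrac12\partial_x^2-\mathrm ik_L\sigma_z\partial_x+\Omega\sigma_x
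+g\bigl(|\psi_\uparrow|^2-|\psi_\downarrow|^2\bigr)\sigma_z-\gamma|\psi|\Bigr]\psi,
\qquad \gamma=\frac{g^{3/2}}{\pi},\qquad \int|\psi|^2dx=1 .
\end{equation}
Throughout, $k_L\ge0$ and $\Omega\ge g^2$. We write
\begin{equation}
\epsilon=g^2/\Omega\le1,\qquad \omega_0=g^{12/7}\Omega^{1/7}=g^2\epsilon^{-1/7}=\Omega\,\epsilon^{6/7}.
\end{equation}
The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ denote the $L^2$ product and norm.

As in Ref.~\cite{Gangwar2022}, we work with states obeying $\psi_\uparrow(x)=-\psi_\downarrow(-x)$, which we call symmetric. This class is preserved by Eq.~\eqref{eq:gp} and by the opposite velocity kicks used there to excite the breathing. Put $\psi_{\uparrow,\downarrow}=(\pm f_1+\mathrm if_2)/\sqrt2$. A state is then symmetric when $f_1$ is even and $f_2$ is odd, and its energy is
\begin{equation}\label{eq:energy}
E=\ip f{Hf}+2g\int(\operatorname{Im}\bar f_1f_2)^2dx-\frac{2\gamma}3\int|f|^3dx,\qquad
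H=-\frac12\partial_x^2+\begin{pmatrix}-\Omega&k_L\partial_x\\-k_L\partial_x&\Omega\end{pmatrix}.
\end{equation}
The bands of $H$ are $p^2/2\pm(k_L^2p^2+\Omega^2)^{1/2}$. The lower one has minimum $E_0$ and effective mass $m^*$ given by
\begin{equation}
E_0=-\frac12\Bigl(Z_0+\frac{\Omega^2}{Z_0}\Bigr),\quad Z_0=\max(\Omega,k_L^2),\qquad
\frac1{m^*}=\begin{cases}1-k_L^2/\Omega,&k_L^2\le\Omega,\\ 1-\Omega^2/k_L^4,&k_L^2\ge\Omega.\end{cases}
\end{equation}

By a ground state we mean a minimizer of $E$ among normalized symmetric states. Ground states exist and are real up to a constant phase (Appendix~\ref{app}). Let $\Phi$ be any real one, with $\rho=|\Phi|$ and chemical potential $\mu$. It satisfies
\begin{equation}\label{eq:stat}
A\Phi=\gamma\rho\,\Phi,\qquad A=H-\mu\ge\Delta,\qquad \Delta=E_0-\mu>0 ,
\end{equation}
where $\Delta$ is the particle emission threshold.

Linearizing with $f=e^{-\mathrm i\mu t}(\Phi+a+\mathrm ib)$, for real symmetric $a$ and $b$, gives $\partial_ta=L_-b$ and $\partial_tb=-L_+a$, where
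\begin{equation}\label{eq:L}
L_+=A-\gamma\rho-\gamma\,\Phi\Phi^T/\rho,\qquad
L_-=A-\gamma\rho+2g\,\Phi^\perp(\Phi^\perp)^T,\qquad \Phi^\perp=(-\Phi_2,\Phi_1)^T .
\end{equation}
A bound mode of frequency $\omega>0$ is a nonzero square-integrable solution of $L_+a=\omega b$, $L_-b=\omega a$. The breathing frequency is the bottom of the symmetric excitation spectrum, with the phase mode removed. We define it by the variational principle of Thouless~\cite{Thouless1961},
\begin{equation}\label{eq:thouless}
\omega_{bf}=\inf\frac{\ip a{L_+a}+\ip b{L_-b}}{2\ip ab},
\end{equation}
taken over real symmetric $a,b\in H^1$ that are orthogonal to $\Phi$ and have $\ip ab>0$. Appendix~\ref{app} shows that $0\le\omega_{bf}\le\Delta$. It also shows that, when $0<\omega_{bf}<\Delta$, this number is the frequency of the lowest symmetric bound mode. We write $\omega^c_{bf}$ for its value at $k_L^2=\Omega$, and $\omega^{\max}_{bf}$ for its supremum over $k_L$ and over ground states.

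We shall prove the following, for every choice of ground states.
\begin{enumerate}
\item[(i)] For all $k_L$ and all $\Omega\ge g^2$,
\begin{equation}\label{eq:R1}
\omega_{bf}\le\Delta<\omega_0/3,\qquad \Delta^3/m^*\le2\gamma^4 .
\end{equation}
\item[(ii)] For $k_L^2=\Omega$ and all $\Omega\ge g^2$, we have $0.12\,\omega_0<\Delta<0.17\,\omega_0$.
\item[(iii)] For $k_L^2=\Omega$ and sufficiently small $\epsilon$, the frequency $\omega^c_{bf}$ belongs to a bound mode strictly below $\Delta$. Moreover
\begin{equation}\label{eq:C}
\lim_{\epsilon\to0}\frac{\omega^c_{bf}}{\omega_0}=C=\nu\Bigl(\frac{8}{\pi^8M^4}\Bigr)^{1/7},\qquad 0.042<C<0.15,
\end{equation}
where $M$ and $\nu$ are the norm and breathing frequency of the quartic soliton of Sec.~\ref{sec:3}.
\item[(iv)] For sufficiently small $\epsilon$, we have $0.042\,\omega_0<\omega^{\max}_{bf}\le\omega_0/3$. Every $k_L$ at which $\omega_{bf}\ge\omega^c_{bf}$ satisfies $|k_L^2-\Omega|\le280\,g^{6/7}\Omega^{4/7}$.
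\end{enumerate}

\section{Analytical properties of the quartic soliton}\label{sec:3}

The limit $\epsilon\to0$ will lead to the equation
\begin{equation}\label{eq:quartic}
A_0u=|u|u,\qquad A_0=\partial_y^4+1 .
\end{equation}
Let $Q_0(f)=\int(f''^2+f^2)\,dy$. The Gaussian $\varphi=e^{-y^2/2s^2}$ with $s^4=33/4$ has
\begin{equation}\label{eq:PG}
P_G:=\frac{Q_0(\varphi)^3}{(\int\varphi^3)^2}=\frac{3\sqrt\pi}2\Bigl(\frac{33}4\Bigr)^{1/4}\Bigl(\frac{12}{11}\Bigr)^3<5.85,
\qquad \frac{\|\varphi'\|^2}{Q_0(\varphi)}=\frac{11}{24s^2}<0.16 .
\end{equation}
By a quartic soliton we mean a real, even, nonzero solution $u\in H^2$ of Eq.~\eqref{eq:quartic} with $P:=\int|u|^3\le P_G$. One is constructed in Sec.~\ref{sec:4b}. The origin is a hyperbolic equilibrium of Eq.~\eqref{eq:quartic}, so $u$ decays exponentially. Its zeros are isolated, by uniqueness for the initial value problem. Multiplying the equation by $u$ and by $yu'$ and integrating gives
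\begin{equation}\label{eq:virial}
M:=\|u\|^2=\tfrac{11}{12}P<5.3625,\qquad \|u''\|^2=\tfrac1{12}P .
\end{equation}
The linearized operators are $\mathcal L_+=A_0-2|u|$ and $\mathcal L_-=A_0-|u|$. We define $\nu$ as the infimum \eqref{eq:thouless} formed with $\mathcal L_\pm$, over even $a,b\in H^2$ orthogonal to $u$.

\subsection{Spectral gap}

We use the Birman-Schwinger operator $T=A_0^{-1}|u|$, a standard tool for soliton spectra~\cite{Albert1992,Demanet2006}. It is compact, nonnegative and self-adjoint for the scalar product of $Q_0$. Let $\kappa_j$ be its eigenvalues and $G_0$ the Green function of $A_0$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:HS}
\sum_j\kappa_j^2=\iint|u(y)|\,G_0(y-y')^2\,|u(y')|\,dy\,dy'\le M\Pi,\qquad
\Pi=\int\frac{dq}{2\pi(1+q^4)^2}=\frac3{8\sqrt2}.
\end{equation}
Two eigenvalues are known exactly, since $Tu=u$ and $Tu'=u'/2$. Hence $M\Pi\ge5/4$, that is,
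\begin{equation}\label{eq:Mlow}
M\ge10\sqrt2/3 .
\end{equation}
On the other hand, Eq.~\eqref{eq:virial} gives $M\Pi<1.422$. The two known eigenvalues therefore almost exhaust the sum, and every other one is less than $\sqrt{0.172}<0.415$. Consequently $\mathcal L_+\ge0$ on odd functions. For even $f$ that are $Q_0$-orthogonal to $u$,
\begin{equation}\label{eq:gap}
\ip f{\mathcal L_+f}\ge0.17\,Q_0(f),\qquad \ip f{\mathcal L_-f}\ge0.585\,Q_0(f).
\end{equation}
This argument does not require $u$ to be positive.

\subsection{Uniqueness}

Let $u_1\ne u_2$ be quartic solitons. Their difference $w$ solves $Bw=0$, where
\begin{equation}
B=A_0-V,\qquad V=2\int_0^1|tu_1+(1-t)u_2|\,dt\le|u_1|+|u_2| .
\end{equation}
Thus $B$ dominates the average of the two operators $\mathcal L_+$, and $B\ge0$ on odd functions. If $f\in H^2$ is even and $f(0)=0$, then $\tilde f=\operatorname{sgn}(y)f$ is odd and lies in $H^2$. For such $f$ we therefore have $\ip f{Bf}=\ip{\tilde f}{B\tilde f}\ge0$.

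Suppose that $w(0)=0$. Then $\tilde w$ minimizes the form of $B$ on odd functions, so $B\tilde w=0$. The solution $w+\tilde w$ of this linear differential equation vanishes for $y<0$, hence everywhere. This forces $w=0$, contrary to assumption. So $w(0)\ne0$, and every even function is a multiple of $w$ plus an even function vanishing at the origin. Since $Bw=0$, it follows that $B\ge0$ on all even functions. In particular,
\begin{equation}\label{eq:uniq}
0\le\ip{u_1+u_2}{B(u_1+u_2)}
=-\int_{u_1u_2>0}2\alpha\beta(\alpha+\beta)\,dy+\int_{u_1u_2<0}\frac{2\alpha\beta(\alpha-\beta)^2}{\alpha+\beta}\,dy ,
\end{equation}
with $\alpha=|u_1|$ and $\beta=|u_2|$. Here we used Eq.~\eqref{eq:quartic}, together with $V=\alpha+\beta$ on the first set and $V=(\alpha^2+\beta^2)/(\alpha+\beta)$ on the second.

If also $u_1\ne-u_2$, the pair $u_1,-u_2$ gives Eq.~\eqref{eq:uniq} with the two sets exchanged. The sum of the two inequalities reads $0\le-8\int\alpha^2\beta^2/(\alpha+\beta)\,dy$, which is false. The quartic soliton is therefore unique up to sign, and $M$ and $\nu$ are well-defined numbers.

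\subsection{Breathing mode}

We first bound $\nu$ from below. For even $f$, let $f_\circ$ be its component $Q_0$-orthogonal to $u$. If $\ip fu=0$, then $f=f_\circ-\ip{f_\circ}uu/M$, so $Q_0(f_\circ)\ge\|f_\circ\|^2\ge\|f\|^2$. Since $\mathcal L_-u=0$ and $\mathcal L_+u=-A_0u$, even functions $a,b$ orthogonal to $u$ satisfy
\begin{equation}
\ip b{\mathcal L_-b}=\ip{b_\circ}{\mathcal L_-b_\circ},\qquad
\ip a{\mathcal L_+a}=\ip{a_\circ}{\mathcal L_+a_\circ}-\frac P{M^2}\ip{a_\circ}u^2 .
\end{equation}
To estimate the last term, take $\Lambda=u+yu'/4$. It obeys $\mathcal L_+\Lambda=-u$ and $\ip\Lambda u=7M/8$. As $\ip\Lambda{A_0u}=-\ip{\mathcal L_+\Lambda}u=M$, we have $\Lambda=\Lambda_\circ+(M/P)u$, and therefore
\begin{equation}
\ip{\Lambda_\circ}{\mathcal L_+\Lambda_\circ}=-\frac78M+\frac{M^2}P=\frac M{24}.
\end{equation}
Now $\ip{a_\circ}u=-\ip{a_\circ}{\mathcal L_+\Lambda_\circ}$. The Cauchy-Schwarz inequality for the positive form in Eq.~\eqref{eq:gap} gives $\ip{a_\circ}u^2\le(M/24)\ip{a_\circ}{\mathcal L_+a_\circ}$. Using $P/(24M)=1/22$, we obtain
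\begin{equation}\label{eq:coercive}
\ip a{\mathcal L_+a}\ge\tfrac{21}{22}(0.17)\|a\|^2,\qquad \ip b{\mathcal L_-b}\ge0.585\|b\|^2 .
\end{equation}
Hence $\nu^2\ge\frac{21}{22}(0.17)(0.585)>0.308^2$.

For the upper bound, integrate Eq.~\eqref{eq:quartic} to get $J:=\int u=\int|u|u$. The two expressions give $|J|\le\int|u|$ and $|J|\le M$, so $J^2\le M\int|u|$. Take $a=b=f_R$, the projection of $e^{-y^2/R^2}$ orthogonal to $u$. As $R\to\infty$, this function tends pointwise to $1-Ju/M$, and
\begin{equation}
\tfrac12\ip{f_R}{(\mathcal L_++\mathcal L_--2)f_R}=\int\Bigl(f_R''^2-\tfrac32|u|f_R^2\Bigr)dy
\longrightarrow-\frac{J^2\|u''\|^2}{2M^2}-\frac32\Bigl(\int|u|\,dy-\frac{J^2}M\Bigr).
\end{equation}
Both terms are nonpositive. The first is negative if $J\ne0$, and the second is negative if $J=0$. The quotient defining $\nu$ is thus less than one for large $R$, and altogether
\begin{equation}\label{eq:nu}
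0.308<\nu<1 .
\end{equation}

\section{Results for the SO coupled condensate}\label{sec:4}

We now treat the two-component system. We first bound the threshold for every SO coupling. We then follow the ground state and its breathing mode at $k_L^2=\Omega$ as $\epsilon\to0$.

\subsection{Emission threshold of bright and stripe solitons}\label{sec:4a}

Let $G$ be the $2\times2$ Green function of $A$. Put
\begin{equation}
m=-\mu,\qquad R=\sqrt{m^2-\Omega^2},\qquad Z=m+R,\qquad \zeta=\Omega/Z .
\end{equation}
Then $m=(Z+\Omega^2/Z)/2$, $2R=Z(1-\zeta^2)$ and $Z>Z_0$. Evaluating the momentum integral gives
\begin{equation}\label{eq:trG}
\tr G(0)=\int\frac{dp}{2\pi}\,\frac{4(p^2+2m)}{p^4+4(m-k_L^2)p^2+4R^2}=\frac2{(1-\zeta^2)\sqrt{Z-k_L^2}} .
\end{equation}
Let $I=\ip\Phi{A\Phi}=\gamma\int\rho^3$, so that $\Delta\le I\le\gamma\max\rho$. The Cauchy-Schwarz inequality for the form of $A$ gives $\rho(x)^2\le I\tr G(0)$. Therefore $\Delta\le\gamma^2\tr G(0)$, or
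\begin{equation}\label{eq:master}
\Delta^2(1-\zeta^2)^2(Z-k_L^2)\le4\gamma^4 .
\end{equation}
From $\Delta=m+E_0$ we also have
\begin{equation}\label{eq:DeltaZ}
2\Delta=(Z-Z_0)\Bigl(1-\frac{\Omega^2}{ZZ_0}\Bigr)\le(Z-k_L^2)(1-\zeta^2),
\end{equation}
and so $\Delta^3(1-\zeta^2)\le2\gamma^4$ for every $k_L$.

Since $m\ge\Omega+\Delta$, we have $R^2\ge2\Omega\Delta$. This gives $2/(1-\zeta^2)=1+m/R\le2+\sqrt{\Omega/(2\Delta)}$. Writing $\Delta=c\,\omega_0$, we arrive at
\begin{equation}
\pi^4c^3\le2\epsilon^{3/7}+(2c)^{-1/2}.
\end{equation}
For $c\ge1/3$ the left side exceeds $3.6$ and the right side is below $3.3$. Hence $\Delta<\omega_0/3$.

It remains to prove the effective-mass bound. For $k_L^2\ge\Omega$, it follows from $1-\zeta^2\ge1/m^*$. For $k_L^2\le\Omega$, Eq.~\eqref{eq:DeltaZ} gives $2\Delta=Z(1-\zeta)^2\le Z(1-\zeta^2)^2$. Then $(1-\zeta^2)^2(Z-k_L^2)\ge2\Delta/m^*$, and Eq.~\eqref{eq:master} gives the bound. This proves (i).

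\subsection{Stationary ground states at the critical coupling}\label{sec:4b}

For $k_L^2=\Omega$ the form of $A$ is a sum of squares,
\begin{equation}
\ip f{Af}=\tfrac12\|f_1'-2k_Lf_2\|^2+\tfrac12\|f_2'\|^2+\Delta\|f\|^2 .
\end{equation}
We rescale every field according to
\begin{equation}
f(x)=\frac\Delta\gamma\hat F(x/\ell),\qquad \hat F=(F_1,\delta F_2),\qquad
\ell=(8\Omega\Delta)^{-1/4},\qquad \delta=\frac1{2k_L\ell}=\Bigl(\frac\Delta{2\Omega}\Bigr)^{1/4}.
\end{equation}
Apart from the common factor $\Delta^3\ell/\gamma^2$, the term $\gamma\int|f|^3dx$ becomes $\int|\hat F|^3dy$, and $\ip f{Af}$ becomes
\begin{equation}\label{eq:Q}
Q_\delta(F)=\int\Bigl[\delta^{-2}(F_1'-F_2)^2+F_2'^2+F_1^2+\delta^2F_2^2\Bigr]dy .
\end{equation}
This is the energy of a Timoshenko beam, and $\delta\to0$ is its classical thin-beam limit. By (i), $\delta\to0$ as $\epsilon\to0$.

Let $U$ represent $\Phi$, and set $M_\delta=\|\hat U\|^2$ and $P_\delta=Q_\delta(U)=\int|\hat U|^3$. The normalization $(\Delta/\gamma)^2\ell M_\delta=1$ is the exact relation
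\begin{equation}\label{eq:exact}
\Delta=\Bigl(\frac8{\pi^8M_\delta^4}\Bigr)^{1/7}\omega_0 .
\end{equation}
The problem is thus to control $M_\delta$.

\textit{Bounds at finite $\Omega$.} We repeat the estimate \eqref{eq:HS} for the operator $A^{-1}\gamma\rho$. It has the eigenvector $\Phi$, with eigenvalue $1$. Differentiating Eq.~\eqref{eq:stat} gives $\ip{\Phi'}{A\Phi'}\le2\gamma\int\rho|\Phi'|^2$. So there is an eigenvalue of at least $1/2$ in the sector of opposite parity. Using Eq.~\eqref{eq:trG}, $dZ/dm=Z/R$ and $2\Delta=Z(1-\zeta)^2$, we find
\begin{equation}
\frac54\le\gamma^2\int\tr\bigl[G(x)G(x)^T\bigr]dx=-\gamma^2\partial_m\tr G(0)
=M_\delta\,\Pi\,\zeta^{-1/4}\,\frac{4(1+\zeta+4\zeta^2)}{3(1+\zeta)^3}.
\end{equation}
By (i), $(1-\zeta)^2/(2\zeta)=\Delta/\Omega<1/3$, so $\zeta>0.45$. The last fraction is then at most one, because its denominator exceeds its numerator by $(1-\zeta)^2(3\zeta-1)$. Thus $M_\delta\ge(10\sqrt2/3)(0.45)^{1/4}$, and Eq.~\eqref{eq:exact} gives $\Delta<0.17\,\omega_0$. In particular $\delta^2<0.3$.

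For the opposite bound we use the known fact that energy minimizers also minimize the action~\cite{Dovetta2023}. The argument is short. For real symmetric $f$ with $\|f\|=1$, the inequality $E(f)\ge E(\Phi)$ implies
\begin{equation}
\frac I3\le\max_{t>0}\Bigl[t^2\ip f{Af}-\frac{2\gamma}3t^3\int|f|^3\Bigr]=\frac{\ip f{Af}^3}{3(\gamma\int|f|^3)^2}.
\end{equation}
The right side does not depend on the norm of $f$. Choosing $F=(\varphi,\varphi')$ and using Eq.~\eqref{eq:PG}, we get
\begin{equation}\label{eq:Pdelta}
M_\delta\le P_\delta\le P_G(1+0.16\,\delta^2)^3<6.74 .
\end{equation}
Equation~\eqref{eq:exact} now gives $\Delta>0.12\,\omega_0$, which proves (ii).

\textit{The limit $\epsilon\to0$.} Integration by parts gives
\begin{equation}
\|F_2\|^2=\int F_2(F_2-F_1')\,dy-\int F_2'F_1\,dy\le\tfrac32Q_\delta(F).
\end{equation}
So $Q_\delta$ controls the $H^1$ norm of $F$, uniformly in $\delta$. By the Sobolev inequality $P_\delta\le{\rm const}\cdot P_\delta^{3/2}$, and $P_\delta$ stays away from zero. Moreover, any sequence with $\delta\to0$ and bounded $Q_\delta$ has a subsequence converging weakly in $H^1$ and locally uniformly. The first term of Eq.~\eqref{eq:Q} forces the limit to have the form $(\phi,\phi')$ with $\phi\in H^2$.

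Take any sequence of ground states with $\epsilon\to0$. Passing to subsequences, let $U\rightharpoonup(u,u')$ and $P_\delta\to P_\infty\in(0,P_G]$. Testing Eq.~\eqref{eq:stat} with pairs $(\phi,\phi')$ removes the $\delta^{-2}$ term. It shows that the even function $u$ solves Eq.~\eqref{eq:quartic}, so $Q_0(u)=\int|u|^3$. Let $r=U-(u,u')$. Weak convergence and the Brezis-Lieb lemma~\cite{BrezisLieb1983} give
\begin{equation}
\lim Q_\delta(r)=\lim\int|r_1|^3dy=P_\infty-Q_0(u)=:\tau\le P_G .
\end{equation}

Suppose that $\tau>0$. Let $K_r=\lim\|r_2'\|^2$ and $M_r=\lim\|r_1\|^2$, so that $K_r+M_r\le\tau$. Since $r\to0$ locally uniformly, the points $y\ge0$ where $|r_1|$ is largest move to infinity. Centred at these points, $r$ has a weak limit $(\phi,\phi')$ with $|\phi(0)|=\lim\max|r_1|$. By parity a mirror copy escapes in the other direction. Hence $2\|\phi''\|^2\le K_r$ and $2\|\phi\|^2\le M_r$. Because $\int dq/(q^4+\frac14)=2\pi$, we have $\phi(0)^2\le\|\phi''\|^2+\frac14\|\phi\|^2$. Therefore
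\begin{equation}
\tau^2\le\phi(0)^2M_r^2\le\tfrac12\bigl(\tau-\tfrac34M_r\bigr)M_r^2\le\tfrac{32}{243}\,\tau^3 .
\end{equation}
This gives $\tau>7.5$, contradicting $\tau\le P_G$.

Thus $\tau=0$. The convergence is strong in $H^1$, and $u$ is a quartic soliton. That soliton is unique up to sign, so along the whole family
\begin{equation}\label{eq:conv}
\hat U\to(u,0)\ \text{in } H^1\ \text{(after a choice of sign)},\qquad M_\delta\to M .
\end{equation}

\subsection{Breathing frequency at the critical coupling}\label{sec:4c}

In the scaled variables, $\nu_\delta=\omega^c_{bf}/\Delta$ is the infimum of
\begin{equation}\label{eq:scaledquot}
\frac{Q_\delta(a)+Q_\delta(b)-W(a,b)+S(b)}{2\ip{\hat a}{\hat b}}
\end{equation}
over symmetric $\hat a,\hat b$ orthogonal to $\hat U$ with $\ip{\hat a}{\hat b}>0$. Here
\begin{equation}
W=\int\Bigl[|\hat U|\bigl(|\hat a|^2+|\hat b|^2\bigr)+\frac{(\hat U\cdot\hat a)^2}{|\hat U|}\Bigr]dy,\qquad
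S=\frac{2g\Delta\delta^2}{\gamma^2}\int(U_1b_2-U_2b_1)^2dy .
\end{equation}
The term $S$ comes from the mean-field spin interaction, which vanishes in the ground state but acts on its oscillations. It is nonnegative, and by (i) its prefactor is $O(\epsilon^{2/7})$.

The matrix $\hat U\hat U^T/|\hat U|$ is a Lipschitz function of $\hat U$. Also $\hat U$ converges uniformly to the decaying function $(u,0)$. Whenever $a\rightharpoonup(a_0,a_0')$ and $b\rightharpoonup(b_0,b_0')$ in $H^1$, it follows that
\begin{equation}\label{eq:W}
W(a,b)\to\int|u|\,(2a_0^2+b_0^2)\,dy .
\end{equation}

Let $a_0,b_0$ be any admissible pair for $\nu$. Insert $(a_0,a_0')$ and $(b_0,b_0')$ in Eq.~\eqref{eq:scaledquot}, after subtracting the multiples of $U$ that restore orthogonality. These multiples tend to zero by Eq.~\eqref{eq:conv}, while $Q_\delta(U)$ stays bounded. The quotient thus converges to that of $a_0,b_0$, and $\limsup\nu_\delta\le\nu<1$.

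For the reverse inequality, take a subsequence with $\nu_\delta\to\nu'\le\nu$. Eventually $\nu_\delta<1$, so Appendix~\ref{app} provides symmetric $\hat a,\hat b$ orthogonal to $\hat U$ with $Q_\delta(a)+Q_\delta(b)=1$ and
\begin{equation}\label{eq:null}
Q_\delta(a)+Q_\delta(b)-2\nu_\delta\ip{\hat a}{\hat b}=W(a,b)-S(b)\le W(a,b).
\end{equation}
Pass to weak limits $(a_0,a_0')$ and $(b_0,b_0')$. The functions $a_0,b_0$ are even and orthogonal to $u$. The left side of Eq.~\eqref{eq:null} is at least $1-\nu_\delta$, so Eq.~\eqref{eq:W} shows that they are not both zero. The left side is also at least
\begin{equation}
\int\bigl(a_2'^2+b_2'^2+a_1^2+b_1^2-2\nu_\delta a_1b_1\bigr)dy .
\end{equation}
Replacing $\nu_\delta$ by $\nu'$ changes this by $o(1)$ and leaves a nonnegative, hence weakly lower semicontinuous, form. In the limit,
\begin{equation}
\ip{a_0}{\mathcal L_+a_0}+\ip{b_0}{\mathcal L_-b_0}\le2\nu'\ip{a_0}{b_0}.
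\end{equation}
The left side is positive by Eq.~\eqref{eq:coercive}. Thus $\ip{a_0}{b_0}>0$, the pair is admissible, and $\nu\le\nu'$.

We conclude that $\omega^c_{bf}/\Delta\to\nu$. By Eq.~\eqref{eq:nu}, $0<\omega^c_{bf}<\Delta$ for small $\epsilon$, so the mode is bound. Equations~\eqref{eq:exact} and \eqref{eq:conv} give the limit \eqref{eq:C}. Finally, Eqs.~\eqref{eq:virial} and \eqref{eq:Mlow} give
\begin{equation}
0.139<\Bigl(\frac8{\pi^8M^4}\Bigr)^{1/7}<0.15 ,
\end{equation}
and with Eq.~\eqref{eq:nu} we obtain $0.042<C<0.15$. This proves (iii).

\subsection{Height and position of the maximum}

For small $\epsilon$, (i) and (iii) give $0.042\,\omega_0<\omega^c_{bf}\le\omega^{\max}_{bf}\le\omega_0/3$. In particular, at fixed $g$,
\begin{equation}
\lim_{\Omega\to\infty}\frac{\ln\omega^{\max}_{bf}}{\ln\Omega}=\frac17 .
\end{equation}
If $\omega_{bf}\ge\omega^c_{bf}$ at some $k_L$, then $\Delta>0.042\,\omega_0$ there. Equation~\eqref{eq:R1} gives
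\begin{equation}
\frac1{m^*}\le\frac{2\,\epsilon^{3/7}}{\pi^4(0.042)^3}<280\,\epsilon^{3/7}.
\end{equation}
Once the right side is below $1/2$, we have $|k_L^2/\Omega-1|\le1/m^*$ on both sides of the critical coupling. This proves (iv).

Equation~\eqref{eq:R1} also shows that the growth is special to this region. At fixed $g$ and any fixed ratio $k_L^2/\Omega\ne1$, the breathing frequency remains bounded as $\Omega\to\infty$.

\section{Summary and Conclusions}\label{sec:5}

We have derived the power law for the breathing frequency of the LHY quantum soliton in SO coupled BECs. At the critical coupling and for large $\Omega/g^2$, the breathing mode is bound, and its frequency is asymptotic to $Cg^{12/7}\Omega^{1/7}$. The maximum over all SO couplings is of the same order, and it lies within a relative distance $O[(g^2/\Omega)^{3/7}]$ of $k_L^2=\Omega$. The exact exponent $1/7\approx0.143$ replaces the fitted value $0.16$ as the large-$\Omega$ law. The increase with interaction strength seen in Ref.~\cite{Gangwar2022} has the exponent $12/7$.

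The results concern small oscillations of the symmetric ground states of Eq.~\eqref{eq:gp}. The fit of Ref.~\cite{Gangwar2022} used finite kicks and a finite range of $\Omega$, and we make no claim about the slope under those conditions. We have taken the LHY term as it stands in that work, although strong Rabi coupling modifies it microscopically~\cite{Lavoine2021}.

The constant $C$ is characterized exactly, but our enclosure of it is wide, mainly because of the bounds on $\nu$. A numerical solution of the parameter-free problem of Sec.~\ref{sec:3} would give its value. The shape of the peak inside the critical window, including the exact position of its top, remains to be determined.

\appendix

\section{Ground states and variational principle in the SO coupled BECs with LHY correction}\label{app}

\textit{Reduction to real fields.} Write a normalized symmetric field as $f=\sqrt t\,v+\mathrm i\sqrt{1-t}\,w$, with $v,w$ real, symmetric and normalized. The operator $H$ is real, and $n\mapsto n^{3/2}$ is strictly convex. Hence $E(f)\ge tE(v)+(1-t)E(w)$, and it suffices to minimize over real fields. If $f$ is a minimizer with $0<t<1$, then $v$ and $w$ are minimizers with $|v|=|w|$ and $v_1w_2=v_2w_1$. They solve Eq.~\eqref{eq:stat} with the same $\mu$ and agree up to sign on an interval. So $w=\pm v$, and $f$ is real up to a phase.

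\textit{Existence.} We use concentration-compactness~\cite{Lions1984}. For real $f$ put
\begin{equation}
K(f)=\ip f{(H-E_0)f}\ge0,\qquad \mathcal F(f)=K(f)-\frac{2\gamma}3\int|f|^3dx .
\end{equation}
Let $e(N)$ be the infimum of $\mathcal F$ over symmetric fields with $\|f\|^2=N$, and let $\bar e(N)$ be the infimum without symmetry. By the Sobolev inequality both are finite, and minimizing sequences are bounded in $H^1$.

At the band minimum $p_0$ there is a solution $\chi=(c_1\cos p_0x,c_2\sin p_0x)$ of $H\chi=E_0\chi$. The normalized packets $\chi_L\propto e^{-x^2/L^2}\chi$ have $K=O(L^{-2})$, while $\int|\chi_L|^3$ is of order $L^{-1/2}$. So both infima are negative. Any minimizer therefore has $N(E_0-\mu)=\gamma\int|f|^3-K>0$, which gives $\Delta>0$.

Scaling the amplitude gives $e(tN)\ge t^{3/2}e(N)$ for $0<t<1$. Hence
\begin{equation}\label{eq:sub}
e(N_1)+e(N_2)>e(N_1+N_2)\qquad(N_1,N_2>0),
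\end{equation}
and the same holds for $\bar e$. By Eq.~\eqref{eq:sub} and the Brezis-Lieb lemma, any nonzero weak limit of a minimizing sequence is a minimizer. Since $\bar e<0$, the maximum of $|f|$ does not tend to zero along such a sequence. A translation then produces a minimizer $h$ for $\bar e(1/2)$.

If a symmetric minimizing sequence for $e(1)$ converged weakly to zero, we could cut it near the origin at vanishing cost. The two mirror halves would give $e(1)\ge2\bar e(1/2)$. It remains to exclude this.

Let $Dh=(h_1'-k_Lh_2,\,h_2'+k_Lh_1)$. Then $|Dh|\ge\bigl||h|'\bigr|$, and $\ip h{Hh}\ge\frac12\|Dh\|^2-(\frac12k_L^2+\Omega)\|h\|^2$. Since $E_0\le-k_L^2/2$, we get $\||h|'\|^2\le2[K(h)+\Omega]$. Put $Y=\gamma\max|h|$. We have $K(h)<Y$ and $\max|h|^2\le\|h\|\,\||h|'\|$, so $Y^4\le2\gamma^4(Y+\Omega)$. As $\gamma^4\le\Omega^3/\pi^4$, this implies $Y<\Omega$.

The chemical potential of $h$ satisfies $\mu_h<E_0\le-\Omega$, and $h$ decays exponentially. Integrating the second component of its stationary equation gives
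\begin{equation}
\int\bigl(\Omega-\mu_h-\gamma|h|\bigr)h_2\,dx=0 .
\end{equation}
The bracket is positive, so $h_2$ has a zero, which we move to the origin. Extend each half of $h$ by making $h_1$ even and $h_2$ odd. This produces two nonzero symmetric $H^1$ fields, whose squared norms add to $1$ and whose values of $\mathcal F$ add to $2\bar e(1/2)$. By Eq.~\eqref{eq:sub}, $2\bar e(1/2)>e(1)$. Ground states therefore exist for all $k_L$ and all $\Omega\ge g^2$.

\textit{The principle \eqref{eq:thouless}.} The numerator in Eq.~\eqref{eq:thouless} is the second variation of $E-\mu\|f\|^2$ at a constrained minimum, so $\omega_{bf}\ge0$. Taking $a=b=\chi_L$, projected orthogonally to $\Phi$, and letting $L\to\infty$ gives $\omega_{bf}\le\Delta$.

Suppose that $\omega=\omega_{bf}<\Delta$. On symmetric pairs orthogonal to $\Phi$, the form
\begin{equation}
q(a,b)=\ip a{L_+a}+\ip b{L_-b}-2\omega\ip ab
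\end{equation}
is nonnegative. Its part $\ip a{Aa}+\ip b{Ab}-2\omega\ip ab$ is the square of a norm equivalent to that of $H^1$. The remaining part is weakly continuous, because $\Phi$ decays. Normalize a minimizing sequence for Eq.~\eqref{eq:thouless} in this norm. Then $q\to0$, so the remaining part tends to $-1$. The weak limit is thus a nonzero pair with $q=0$, as used in Eq.~\eqref{eq:null}.

This pair minimizes $q$, so $L_+a=\omega b+c\,\Phi$ and $L_-b=\omega a+c'\Phi$ for some constants $c,c'$. Since $L_-\Phi=0$, we have $c'=0$. If $\omega>0$, adding $c\,\Phi/\omega$ to $b$ yields a bound mode of frequency $\omega$.

Conversely, a symmetric bound mode of frequency $\omega'>0$ has $\ip a\Phi=0$ and $\ip a{L_+a}=\ip b{L_-b}=\omega'\ip ab>0$. Projecting $b$ orthogonally to $\Phi$ changes none of these products. The pair is then admissible in Eq.~\eqref{eq:thouless}, and $\omega'\ge\omega_{bf}$.

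\end{document}
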